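\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bw}{\mathbf w}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\subl}[1]{\subsection{}\label{#1}}

\begin{document}

\title{Level--rank dualities for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two of the cluster algebras attached to an untwisted
quantum affine algebra and a level are isomorphic. The answer is given by
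three rational numbers, and it includes dualities between $E_6$ and $E_8$
and between $E_7$ and $C_3$. In the simply laced case the dualities match
simple modules and tensor product multiplicities, up to frozen factors.
\end{abstract}

\maketitle

\section*{Introduction}

This paper classifies the coincidences between the cluster algebras
attached to a simple Lie algebra $\g$ and a level $k\ge 2$. Hernandez and
Leclerc \cite{HL1}, \cite{HL2}, \cite{HL3} defined monoidal categories
$\cC_\ell$ of finite--dimensional modules for the quantum affine algebra
of $\g$ and proved that their Grothendieck rings are cluster algebras. Let
$d$ be the lacing number of $\g$ and take $\ell=dk-1$. Setting the frozen
variables equal to one then imposes the boundary condition of the level $k$
restricted $T$--system, and we obtain a cluster algebra $\cA_k(\g)$ with
quiver $Q_k(\g)$. The familiar level--rank duality is the isomorphism
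$\cA_k(\mathfrak{sl}_m)\cong\cA_m(\mathfrak{sl}_k)$. The problem is to
find all the pairs for which $\cA_k(\g)\cong\cA_{k'}(\g')$.

Some further examples are known. Those of finite cluster type can be found
in \cite{Sc}, \cite{HL1}. Inoue, Iyama, Keller, Kuniba and Nakanishi, who
start from different initial quivers for the restricted $T$--systems, list
five mutation equivalences in \cite[Section 6]{IIKKN} and point out that
their list is incomplete. For simply laced $\g$, the physics of \cite{CNV}
predicts an equivalence whenever two associated hypersurface singularities
agree. To our knowledge no complete list has been given. Proving that a
list is complete requires a fine invariant of mutation, and these are
scarce. The closest tool is the Alexander polynomial of Fomin and Neville
\cite{FN}, which is preserved by the proper mutations of a cyclically
ordered quiver.

We give the complete list, for all $\g$ and all $k\ge2$. To each pair
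$(\g,k)$ we attach a multiset $\bw(\g,k)$ of three rational numbers, and
we prove that
$$\cA_k(\g)\cong\cA_{k'}(\g')\iff \bw(\g,k)=\bw(\g',k').$$
Apart from some infinite families and three cases of finite type, all
coincidences are generated by
$$(D_5,3)\lr(F_4,2),\quad (E_6,3)\lr(D_4,4),\quad (E_7,3)\lr(C_3,3),$$
$$(E_8,3)\lr(D_4,5),\quad (E_8,4)\lr(E_6,5).$$
Of these, only the first is listed in \cite{IIKKN}, and the three simply
laced ones are among those predicted by \cite{CNV}. For simply laced $\g$
the theorem covers every category $\cC_\ell$ with $\ell\ge1$. For the other
types we do not treat the categories with $d\nmid\ell+1$, which do not
correspond to a level.

Both halves of the proof use a braid group. The quiver $Q_k(\g)$ is the
quiver of a positive braid $\gamma^k$ of simply laced type. In Section 3 we
show that a determinant formed from the braid group action on the
$\ell$--root lattice \cite{BP}, \cite{C} is unchanged by arbitrary
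mutations, and we recover $\bw(\g,k)$ from it. In Sections 4 and 5 we
construct the equivalences by conjugating braids and removing one node of
the diagram at a time. No computer calculation is used.

\section{Preliminaries}

\subl{quivers} We write $Q\approx Q'$ if the quiver $Q'$ is isomorphic to
an iterated mutation of $Q$. An isomorphism of cluster algebras is a ring
isomorphism which takes a cluster to a cluster and commutes with
mutations. The coefficient--free cluster algebras of two connected quivers
$Q,Q'$ are isomorphic if and only if $Q\approx Q'$ or
$Q\approx Q'^{\rm op}$.

\subl{hl} Let $\g$ be a complex simple Lie algebra with Cartan matrix
$(c_{ij})_{i,j\in I}$, minimal symmetrizers $d_i$, lacing number
$d=\max d_i$ and dual Coxeter number $h^\vee$. We take $n\ge2$ for $B_n$,
$n\ge 3$ for $C_n$ and $n\ge4$ for $D_n$. Consider the quiver on
$I\times\Z$ with arrows
\begin{equation}\label{arrows}
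(i,p)\to(j,\ p+d_ic_{ij}+d_j-d_i),\qquad c_{ij}\ne0,
\end{equation}
and let $\Gamma$ be one of its two connected components. Fix $k\ge2$. The
full subquiver of $\Gamma$ given by $-2dk<p\le0$, in which $(i,p)$ is
frozen when $p-2d_i\le-2dk$, is the quiver of a seed of the Grothendieck
ring of $\cC_{dk-1}$; see \cite[Section 4 and Theorem 5.1]{HL3}, where $p$
is written $r+d_i$. Let $Q_k(\g)$ be the connected quiver obtained by
deleting the frozen vertices, and let $\cA_k(\g)$ be its cluster algebra.

\subl{words} Let $\Delta$ be a simply laced Dynkin diagram with $N$ nodes,
Weyl group $W$, Coxeter number $h$ and exponents $m_1,\dots,m_N$. Let $\cB$
be its braid group. We use the same symbol for a node and for the
corresponding generator, so that $iji=jij$ if $i,j$ are adjacent and
$ij=ji$ otherwise. Let $\omega$ be the positive lift of the longest element
of $W$. We use the following facts from \cite{BS}. The positive braid
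monoid embeds in $\cB$, any two positive braids have a greatest common left
divisor $\beta\wedge\beta'$, and every positive braid divides a power of
$\omega$. Conjugation by $\omega$ permutes the generators, $\omega^2$ is
central, and $\omega$ itself is central in type $D_4$. If $c$ is a Coxeter
word, that is, a word containing each node once, then $c^h=\omega^2$.

Let $\beta=i_1\cdots i_L$ be a word in the nodes of $\Delta$. For a
position $r$, let $r^+$ be the next position carrying the letter $i_r$, if
there is one. The quiver $Q(\beta)$ has as vertices the positions $r$ for
which $r^+$ exists. Those with $i_r=i$ form the \emph{row} $i$. Between
vertices there are \emph{horizontal} arrows $r^+\to r$ and \emph{inclined}
arrows
$$r\to s\qquad\text{if $i_r,i_s$ are adjacent and }\ r<s<r^+<s^+.$$
We write $\beta\approx\beta'$ if $Q(\beta)\approx Q(\beta')$; here the two
words may belong to different diagrams. Conjugacy in $\cB$ is denoted by
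$\sim$.

\subl{moves}
\begin{prop} We have $\beta\approx\beta'$ in each of the following cases.
\begin{enumerate}
\item[(i)] The words $\beta,\beta'$ represent the same element of $\cB$.
\item[(ii)] The word $\beta'$ is a cyclic rotation of $\beta$.
\item[(iii)] The word $\beta'$ is obtained by deleting a letter which
occurs only once in $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
In (iii) the two quivers are the same. Parts (i) and (ii) are known, see
\cite[Sections 3 and 4]{SW}, and we only recall the reason. A commutation
does not change the quiver and a move $iji\to jij$ is one mutation. For
(ii) one extends the definition of the quiver to words with signed letters.
Exchanging neighbouring letters of opposite signs is a mutation or has no
effect, and the signs of the first and last letters do not affect the
quiver. So one changes the sign of the first letter, moves it to the end,
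and changes the sign back.
\end{proof}

\subl{conj} The next lemma is a known fact of Garside theory, see
\cite{DM}. We include the short proof.

\begin{lem} Let $\beta\sim\beta'$ be positive braids, and assume that
$\omega$ divides a power of $\beta$. Then $\beta\approx\beta'$.
\end{lem}

\begin{proof}
Since $\omega^2$ is central, we have $\beta p=p\beta'$ for some positive
$p$, and by the hypothesis $p$ is a left divisor of a power of $\beta$.
Using only these two properties of $p$, we argue by induction on its
length. Note that $p$ divides $\beta^jp=p\beta'^j$ for all $j\ge0$. So if
$p$ divides $\beta^{j+1}$, it divides $\beta^j(p\wedge\beta)$. If
$p\wedge\beta=1$, descending induction on $j$ gives $p=1$ and
$\beta=\beta'$. Otherwise set $p_1=p\wedge\beta$. Then
$\beta_1=p_1^{-1}\beta p_1$ is positive, and $\beta_1\approx\beta$ by
Proposition \ref{moves}. The shorter braid $p_1^{-1}p$ conjugates $\beta_1$
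to $\beta'$ and divides a power of $\beta_1$, so the induction hypothesis
applies.
\end{proof}

\subl{unfold} We now describe $Q_k(\g)$ by a word; compare \cite{FO},
\cite{KKOP}. A \emph{string} is a set of vertices of $\Gamma$ of the form
$\{i\}\times(p+2d_i\Z)$. Join two strings if there is an arrow between
them. The resulting graph $\Delta$ is a simply laced Dynkin diagram, and
the shift $p\mapsto p-2$ induces an automorphism $\sigma$ of $\Delta$ of
order $d$, whose orbits are indexed by $I$. If $d=1$, then $\Delta$ is the
diagram of $\g$ and $h^\vee=h$. The other cases are as follows; note that
$h$ always refers to $\Delta$.
$$\begin{array}{c|cccc}
\g&B_n&C_n&F_4&G_2\\ \hline
\Delta&A_{2n-1}&D_{n+1}&E_6&D_4\\
h&2n&2n&12&6\\
h^\vee&2n-1&n+1&9&4
\end{array}$$
List the vertices with $-2dk<p\le0$ in order of decreasing $p$ and record
their strings. Vertices with equal $p$ lie on non--adjacent strings, so
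their order does not matter. The values $p=0,-1$ give a word $c$ with one
letter from each $\sigma$--orbit, and the whole word is $\gamma^k$, where
\begin{equation}\label{gamma}
\gamma=c\,\sigma(c)\cdots\sigma^{d-1}(c).
\end{equation}
For $j\ne i$, the arrow \eqref{arrows} ends at the last vertex of an
adjacent string which lies strictly between $(i,p)$ and $(i,p-2d_i)$ in the
list, and every such vertex occurs in this way. Hence
$Q_k(\g)=Q(\gamma^k)$.

\subl{periodic}
\begin{prop} Let $c$ be any word with one letter from each
$\sigma$--orbit, and define $\gamma$ by \eqref{gamma}.
\begin{enumerate}
\item[(i)] The conjugacy class of $\gamma$ in $\cB$ is independent of $c$.
\item[(ii)] We have $\gamma^{h^\vee}=\omega^2$, and the eigenvalues of
$\gamma$ in the reflection representation of $W$ are
$\exp(2\pi i\,m_j/h^\vee)$, $1\le j\le N$.
\end{enumerate}
\end{prop}

\begin{proof}
In $\cB\rtimes\langle\sigma\rangle$ we have $\gamma=(c\sigma)^d$. Replacing
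$c=c'c''$ by $c''\sigma(c')$ conjugates $c\sigma$ by $c'$; in particular we
may replace $c$ by $\sigma(c)$. The orbits form a tree, and cutting one of
its edges splits $c$, up to commutations, as $c'c''$. The corresponding
replacement changes neither the adjacency nor the order of the two letters
on any other edge. If one end of the cut edge is a fixed node, it reverses
the order of the two letters on that edge. If not, it turns adjacent
letters into non--adjacent ones, and non--adjacent letters into adjacent
ones in either order. So we can arrange that the letters of $c$ span a
connected subgraph, with a prescribed order on each edge. Such a subgraph
is unique up to a power of $\sigma$, which proves (i).

Part (ii) is standard if $d=1$. For $B_n,C_n,F_4,G_2$ the twisted Coxeter
element $c\sigma$ has characteristic polynomial
$$x^{2n-1}+1,\qquad x^{n+1}+1,\qquad x^6-x^3+1,\qquad x^4-x^2+1$$
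respectively \cite[Section 7]{Sp}. The $d$-th powers of the roots are the
stated eigenvalues. Moreover $(c\sigma)^e$ acts as $-1$ for $e=dh^\vee/2$.
Hence $c\,\sigma(c)\cdots\sigma^{e-1}(c)$ represents the longest element of
$W$. The number of its letters is the number of positive roots, so it
equals $\omega$ in $\cB$. Thus
$\gamma^{h^\vee}=\omega\,\sigma^e(\omega)=\omega^2$.
\end{proof}

Together with Lemma \ref{conj} this gives the following.

\begin{cor} If $\beta$ is a positive braid and $\beta\sim\gamma^k$, for any
choice of $c$, then $Q(\beta)\approx Q_k(\g)$.\hfill\qedsymbol
\end{cor}

\section{The Classification}

In this section we state the main theorem and carry out the part of the
proof which is an enumeration.

\subl{weights} Attach to $\Delta$ two rational numbers $w_1,w_2$ by the
table
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\Delta&A_{m-1}\ (m\ge2)&D_{m+1}\ (m\ge3)&E_6&E_7&E_8\\ \hline
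w_1,\ w_2&\frac1m,\ \frac12&\frac1m,\ \frac{m-1}{2m}&\frac13,\ \frac14&
\frac13,\ \frac29&\frac13,\ \frac15
\end{array}
\end{equation}
They are related to the exponents by the classical identity
\begin{equation}\label{exponents}
\sum_{j=1}^N x^{m_j/h}=x^{-1}\prod_{w=\frac12,\,w_1,\,w_2}\frac{x^w-x}{1-x^w}.
\end{equation}
The \emph{weights} of $(\g,k)$ are the elements of the multiset
$$\bw(\g,k)=\{w_1,w_2,w_3\},\qquad w_3=\frac{h^\vee}{hk}.$$
They lie in $(0,\frac12]$. The weight $w_1$ is always a unit fraction, and
$w_3=1/k$ if $\g$ is simply laced.

\subl{main}
\begin{thm} Let $\g,\g'$ be simple Lie algebras and let $k,k'\ge2$. The
following are equivalent.
\begin{enumerate}
\item[(i)] The cluster algebras $\cA_k(\g)$ and $\cA_{k'}(\g')$ are
isomorphic.
\item[(ii)] $Q_k(\g)\approx Q_{k'}(\g')$.
\item[(iii)] $\bw(\g,k)=\bw(\g',k')$.
\item[(iv)] The pairs $(\g,k)$ and $(\g',k')$ are equal, or are joined by a
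chain of the following relations:
\end{enumerate}
\begin{gather}
\begin{gathered}
(B_n,(2n-1)j)\lr(A_{2n-1},2nj),\qquad (F_4,3j)\lr(E_6,4j),\\
(C_n,j)\lr(D_{n+1},j')\ \text{ if }\ 2nj=(n+1)j',\qquad (G_2,j)\lr(C_3,j),
\end{gathered}\label{ra}\\[3pt]
(A_{m-1},j)\lr(A_{j-1},m),\qquad (B_n,2)\lr(D_{2n+1},2),\label{rb}\\[3pt]
(A_2,3)\lr(D_4,2),\qquad(A_2,4)\lr(E_6,2),\qquad(A_2,5)\lr(E_8,2),\label{rc}\\[3pt]
\begin{gathered}
(D_5,3)\lr(F_4,2),\qquad(E_6,3)\lr(D_4,4),\qquad(E_7,3)\lr(C_3,3),\\
(E_8,3)\lr(D_4,5),\qquad(E_8,4)\lr(E_6,5).
\end{gathered}\label{rd}
\end{gather}
\end{thm}

\begin{rem} For simply laced $\g$, the weights are those of the
singularity $f(x,y)+z^k$, where $f$ is the simple curve singularity of type
$\Delta$. For $B_n$, $C_n$, $F_4$ they are those of $x^{2n}+y^2+xz^k$,
$x^n+xy^2+yz^k$, $x^3+y^4+yz^k$, and $G_2$ has the same weights as $C_3$.
The theorem is thus an analogue, for these surfaces, of the conjecture of
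\cite{FPST} on quivers of plane curve singularities.
\end{rem}

\subl{simples} For simply laced $\g$, call two simple modules in
$\cC_{k-1}$ \emph{associate} if they become isomorphic after tensoring with
suitable products of the frozen Kirillov--Reshetikhin modules. The
multiplicity of an associate class in a module is the number of composition
factors which lie in the class.

\begin{cor} Let $\g,\g'$ be simply laced with $\bw(\g,k)=\bw(\g',k')$.
There is a bijection between the associate classes of simple modules in
$\cC_{k-1}$ for $\g$ and in $\cC_{k'-1}$ for $\g'$ which preserves tensor
product multiplicities. This applies, for instance, to $\cC_4$ in type
$E_6$ and $\cC_3$ in type $E_8$.
\end{cor}

\begin{proof}
We use the following results of Qin. Fix any seed, with cluster $x$,
principal exchange matrix $B$ and the usual monomials $\hat y_i$, which are
algebraically independent. The classes of simple modules, multiplied by
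Laurent monomials in the frozen variables, are the classical limits of the
elements of the triangular basis of this seed \cite[Theorem 1.2.1]{Q1}.
They have the form $x^{\tilde g}F_g(\hat y)$, one for each exponent
$\tilde g$, where $g$ is the mutable part of $\tilde g$ and $F_g$ is a
polynomial with constant term one. This polynomial depends only on $g$ and
$B$; see \cite[Section 4]{Q1} and \cite[Lemma 7.2]{Q2}.

By the theorem, the two Grothendieck rings have seeds with the same $B$. In
both, the associate classes are indexed by the vectors $g$. The product of
two classes is described by an expansion
$F_gF_{g'}=\sum_{\nu\ge0}a_\nu y^\nu F_{g+g'+B\nu}$, and the polynomials
$F$ determine the coefficients $a_\nu$ recursively.
\end{proof}

\subl{enum} We prove that (iii) implies (iv). Two distinct pairs with the
same $\Delta$ and the same $w_3$ are joined by the relations \eqref{ra}, by
the table in \ref{unfold}. We may therefore replace a pair by any other
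with the same $\Delta$ and $w_3$, and we may assume that
$\Delta\ne\Delta'$. The common multiset is then $\{e,f,f'\}$, where
$\Delta$ and $\Delta'$ have the entries $\{e,f\}$ and $\{e,f'\}$ in
\eqref{table}, and $w_3=f'$, $w_3'=f$.

If $e=\frac12$, both diagrams are of type $A$, and we obtain the first
relation in \eqref{rb}. Otherwise $e=1/m$ with $m\ge3$, since no other
number occurs for two different diagrams. The diagrams with this entry are
$A_{m-1}$ and $D_{m+1}$, together with $E_6,E_7,E_8$ if $m=3$, with $E_6$
if $m=4$, and with $E_8$ if $m=5$.

Suppose that $f$ and $f'$ are unit fractions. Then the reciprocals of the
weights are one of
$$(2,3,3),\quad(2,3,4),\quad(2,3,5),\quad(3,3,4),\quad(3,3,5),\quad(3,4,5).$$
The first three are accounted for by \eqref{rb} and \eqref{rc}, and the
last three by the simply laced relations in \eqref{rd}.

Suppose finally that $f$, say, is not a unit fraction. Since $f=w_3'$, the
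algebra $\g'$ is not simply laced. If $\Delta=D_{m+1}$ with $m\ge4$, then
$f=(m-1)/2m$. In this case either $\g'=B_n$ and $m=2n$, or $\g'=F_4$ and
$m=4$. Both force $k'=2$, and we obtain $(D_{2n+1},2)\lr(B_n,2)$ and
$(D_5,3)\lr(F_4,2)$. If $\Delta=E_7$, then $f=2/9$ and $\Delta'$ is $D_4$
or $E_6$. The second is impossible since $3/(4k')\ne2/9$. The first gives
$k'=3$ and the relation $(E_7,3)\lr(C_3,3)$.

\medskip
Clearly (ii) implies (i). We show that (i) implies (iii) in Section 3, and
that (iv) implies (ii) in Sections 4 and 5.

\section{A Mutation Invariant}

Throughout this section, words are assumed to contain every node of their
diagram.

\subl{faces} Let $i,j$ be adjacent nodes. Divide the subword of $\beta$ in
the letters $i,j$ into maximal blocks of equal letters, and let
$s_1<s_2<\cdots$ be the last positions of the blocks. The arrows between
the rows $i$ and $j$ are the arrows $s_l\to s_{l+1}$ whose ends are both
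vertices. Two consecutive such arrows $s_l\to s_{l+1}\to s_{l+2}$ and the
horizontal path from $s_{l+2}$ to $s_l$ form an oriented cycle, which we
call a \emph{face}. Every face is a full subquiver of $Q(\beta)$.

The faces span the first homology group of the underlying graph of
$Q(\beta)$. Indeed, each row is a path, and contracting the rows leaves a
graph which is a forest except for its multiple edges. The cycles of that
graph are spanned by pairs of consecutive parallel edges.

A \emph{grading} of a quiver is a rational valued function $\deg$ on its
arrows. Given a grading, set
$$A_{rs}=\sum_{a:r\to s}t^{\deg a},\qquad M=(1-t)\,{\rm Id}-A+tA^*,$$
where $*$ is transposition followed by $t\mapsto t^{-1}$. Call a grading of
$Q(\beta)$ \emph{admissible} if every face has degree one. Two admissible
gradings differ by a coboundary, so their matrices $M$ are conjugate by a
diagonal matrix of powers of $t$. Hence
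$$P_\beta(t)=\det M$$
is the same for all admissible gradings. An integral admissible grading is
obtained by orienting $\Delta$ and giving degree one to the inclined arrows
which go against the orientation, and degree zero to all other arrows.

\subl{inv} The polynomial $P_\beta$ is of the same kind as the Alexander
polynomial of \cite{FN}. We prove its invariance under all mutations by
means of the graded mutation of Amiot and Oppermann \cite{AO}.

\begin{prop} If $Q(\beta)$ is mutation equivalent to $Q(\beta')$ or to its
opposite, then $P_\beta=P_{\beta'}$.
\end{prop}

\begin{proof}
Recall from \cite{DWZ} that a potential is rigid if every cycle is
cyclically equivalent to an element of its Jacobian ideal. Rigidity passes
to full subquivers and is preserved by mutation, and the mutation of a
rigid quiver with potential induces the ordinary mutation of its quiver
\cite[Sections 6--8]{DWZ}.

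For a reduced word in the Coxeter group of any graph, where multiple edges
are allowed, a suitable signed sum of the faces is a rigid potential
\cite[Section 6]{BIRS}. To apply this to $\beta$, add to $\Delta$ a node
$0$ joined to every other node by two edges. The word
$0\,i_1\,0\,i_2\cdots0\,i_L$ is reduced, and $Q(\beta)$ is a full subquiver
of its quiver. So $Q(\beta)$ has a rigid potential which is a signed sum of
faces. It is homogeneous of degree one for the integral grading of
\ref{faces}.

By \cite[Section 6]{AO}, the mutation at a vertex $r$ of a homogeneous
potential of degree one is again homogeneous of degree one, for the
following grading. A composite arrow has the sum of the two degrees. The
reverse of an arrow $a$ has degree $1-\deg a$ if $a$ ends at $r$, and
$-\deg a$ if $a$ starts at $r$. One then deletes pairs of opposite arrows
whose degrees add up to one. Such a pair contributes zero to $M$. Thus, if
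$\xi$ and $\eta$ are the column and the row of $A$ at $r$, the matrices
before and after the mutation are
$$\begin{pmatrix}M_0&t\eta^*-\xi\\ t\xi^*-\eta&1-t\end{pmatrix},\qquad
\begin{pmatrix}M_0-\xi\eta+t\eta^*\xi^*&\xi-\eta^*\\
t(\eta-\xi^*)&1-t\end{pmatrix}.$$
In both, the Schur complement of the entry $1-t$ is
$$M_0-\frac{\xi\eta-t\xi\xi^*-t\eta^*\eta+t^2\eta^*\xi^*}{1-t}.$$
Hence mutation preserves $\det M$. So does passage to the opposite quiver,
which transposes $M$.

We obtain in this way a grading of $Q(\beta')$ with $\det M=P_\beta$, and a
rigid potential $S$ which is homogeneous of degree one. It remains to see
that this grading is admissible. Let $Z$ be a face of $Q(\beta')$, of
length $l$. The restriction of $S$ to $Z$ is rigid, and is a power series
in the cycle $Z$. If it had no linear term, its Jacobian ideal would
involve only paths of length at least $2l-1>l$, contradicting rigidity.
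Hence $Z$ occurs in $S$, and so has degree one.
\end{proof}

\subl{burau} Put $t=v^2$. Let $C$ be the quantum Cartan matrix of $\Delta$,
with entries $v+v^{-1}$ on the diagonal, $-1$ at adjacent nodes and $0$
elsewhere. Let $\epsilon_i$ be the standard column vectors. The formula
$$\rho(i)=1-v\,\epsilon_i\epsilon_i^TC$$
defines a representation of $\cB$, which is the reflection representation
at $v=1$. This is the Burau representation. It is also the braid group
action of \cite{BP}, \cite{C} on the $\ell$--root lattice of type $\Delta$,
with $v$ acting as the shift of the spectral parameter. In type $A$, the
right hand side below is Burau's expression for the Alexander polynomial of
a closed braid.

\begin{prop} We have
$$P_\beta(t)=\frac{\det(1-\rho(\beta))}{\det(vC)}.$$
\end{prop}

\begin{proof}
Use the admissible grading in which horizontal arrows have degree $0$ and
inclined arrows have degree $\frac12$. Let $U$ be the $L\times L$ matrix
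with $U_{rs}=C_{i_ri_s}$ for $r<s$ and $U_{rs}=0$ otherwise, and set
$\Omega=v^{-1}+U$. Let $\Pi$ be the $N\times L$ matrix with columns
$\epsilon_{i_1},\dots,\epsilon_{i_L}$. Expanding the product gives
\begin{equation}\label{expand}
1-\rho(\beta)=\sum_{l\ge0}(-1)^lv^{l+1}\,\Pi U^l\Pi^TC=\Pi\Omega^{-1}\Pi^TC.
\end{equation}
Let $e_1,\dots,e_L$ be the standard basis of $\Z^L$, and let $F$ be the
matrix whose columns are $f_r=e_r-e_{r^+}$, for $r$ a vertex of $Q(\beta)$.
Within a row, the non--zero values of $f_r^T\Omega f_s$ are
$$f_r^T\Omega f_r=v^{-1}-v,\qquad f_r^T\Omega f_{r^+}=v,\qquad
f_{r^+}^T\Omega f_r=-v^{-1}.$$
For vertices in different rows, $f_r^T\Omega f_s$ is $-1$ if $r\to s$, is
$1$ if $s\to r$, and is $0$ otherwise. Therefore $M=vF^T\Omega F$.

Complete $F$ to a unimodular matrix $G$ by adjoining, for each node, the
vector $e_r$ at its last position. The last $N$ rows of $G^{-1}$ form
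$\Pi$. Jacobi's identity for complementary minors, applied to
$G^T\Omega G$, gives
$$\det(F^T\Omega F)=\det\Omega\,\det(\Pi\Omega^{-1}\Pi^T).$$
Since $\det\Omega=v^{-L}$ and $M$ has size $L-N$, the result follows from
\eqref{expand}.
\end{proof}

\subl{compute} For $e\ge2$, let $\bw_e$ be the multiset of weights of
$(\g,k)$ whose denominator, in lowest terms, is $e$. Set
$$\pi_e=\prod_{w\in\bw_e}(1-1/w).$$

\begin{lem} The polynomial $P_{\gamma^k}$ determines all the numbers
$\pi_e$.
\end{lem}

\begin{proof}
The representation $\rho$ is absolutely irreducible, since this is so at
$v=1$. Hence $\rho(\omega^2)$ is a scalar. Its determinant is $t^{Nh}$ and
it is the identity at $v=1$, so $\rho(\omega^2)=t^h$. By Proposition
\ref{periodic}, the $h^\vee$-th power of $t^{-h/h^\vee}\rho(\gamma)$ is the
identity for all $v>0$. By continuity the eigenvalues of this matrix do not
depend on $v$, and so they are the numbers $\exp(2\pi i\,m_j/h^\vee)$. In
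the same way, a Coxeter word $c_0$ of $\Delta$ acts with eigenvalues
$t\exp(2\pi i\,m_j/h)$. The quiver $Q(c_0)$ is empty, so
$\det(vC)=\det(1-\rho(c_0))$ by Proposition \ref{burau}. Therefore
$$P_{\gamma^k}(t)=\prod_{j=1}^N
\frac{1-t^{1/w_3}\exp\big(2\pi i\,m_j/(hw_3)\big)}{1-t\exp(2\pi i\,m_j/h)}.$$
For a positive integer $l$, let $\tau_l$ be the coefficient of $t^l/l$ in
the expansion of $-\log P_{\gamma^k}$ at $t=0$. Put $\theta_l(w)=1/w-1$ if
$lw\in\Z$, and $\theta_l(w)=-1$ otherwise. Then
$$\tau_l=\theta_l(w_3)\sum_j\exp(2\pi i\,lm_j/h)
=\theta_l(\tfrac12)\,\theta_l(w_1)\,\theta_l(w_2)\,\theta_l(w_3),$$
where the second equality follows from \eqref{exponents} on letting
$\log x\to2\pi il$. This is the formula of Milnor and Orlik \cite{MO} for
these weights. It can be written as
$$\tau_l=(-1)^{l+1}\prod_{e\mid l,\ e\ge2}\pi_e.$$
The $\pi_e$ are non--zero, so they are determined recursively.
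\end{proof}

\subl{recover} The next lemma, with Proposition \ref{inv} and Lemma
\ref{compute}, shows that (i) implies (iii) in Theorem \ref{main}.

\begin{lem} If $\bw=\bw(\g,k)$ and $\bw'=\bw(\g',k')$ give the same numbers
$\pi_e$, then $\bw=\bw'$.
\end{lem}

\begin{proof}
It suffices to prove that $\bw_e=\bw'_e$ for all $e\ge3$. Every factor of
such a $\pi_e$ is less than $-1$. So $\pi_e$ determines the parity of
$|\bw_e|$, and whether $\bw_e$ is empty.

Suppose that $|\bw_e|=3$ for some $e\ge3$. By \eqref{table}, $e$ is odd and
$(w_1,w_2)=(\frac1e,\frac{e-1}{2e})$. Hence $|\pi_e|=(e+1)(1/w_3-1)>e$,
whereas a single weight would give at most $e-1$. So $|\bw'_e|=3$ as well.
It follows that $w_1'=w_1$ and $w_2'=w_2$, and then that $w_3'=w_3$.

We may now assume that $|\bw_e|=|\bw'_e|\le2$ for all $e\ge3$. Then also
$\bw_2=\bw_2'$, and $\bw_e=\bw_e'$ whenever these have one element. If they
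have two elements and $e\ge3$, it is enough to find one in common. This is
clear if both contain $1/e$, so assume that $\bw_e$ does not. Then
$\bw_e=\{w_2,w_3\}$ and neither is a unit fraction. This forces $\g=C_m$
with $m\ge4$. Since $w_1=1/m$ is not in $\bw_e$, the integer $m$ is even
and $e=2m$. Thus the denominators in $\bw'$ are $m,2m,2m$. The only entry
of \eqref{table} which fits is that of $D_{m+1}$, and so $w_2'=w_2$.
\end{proof}

\section{The Infinite Families}

\subl{same} In each of the relations \eqref{ra}, the two pairs have the
same diagram $\Delta$ and the same ratio $k/h^\vee$. Write this ratio as
$a/b$ in lowest terms. For either pair, $\gamma^k$ is the $a$-th power of
$\gamma^{h^\vee/b}$, which is a $b$-th root of $\omega^2$ by Proposition
\ref{periodic}. By a theorem of Bessis \cite[Theorem 12.4]{Be}, any two
$b$-th roots of $\omega^2$ in $\cB$ are conjugate. So the two quivers are
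mutation equivalent by Corollary \ref{periodic}.

\subl{tail} The next lemma shortens an arm of the diagram. Let
$y_1,\dots,y_r$ be a path in $\Delta$ such that $y_2,\dots,y_r$ have no
neighbours outside the path. Let $g$ be a word in the remaining nodes, and
set $c_j=g\,y_1\cdots y_j$.

\begin{lem} For $2\le k\le r+1$ we have
$$c_r^k\approx c_{k-1}^k\,(y_{k-1}\cdots y_1)^{r-k+1}.$$
\end{lem}

\begin{proof}
For $j\ge k-1$ set $z_j=y_jy_{j-1}\cdots y_{j-k+2}$. Let $k\le j\le r$. The
braid relations give $c_jy_i=y_{i+1}c_j$ for $1\le i<j$. Since
$c_{j-1}=c_jy_j^{-1}$, it follows that
$$z_jc_j=c_jz_{j-1},\qquad c_j^k=c_{j-1}^k\,y_j\,z_{j-1}.$$
By Proposition \ref{moves}, for all $m\ge0$,
$$c_j^kz_j^m\approx z_j^mc_j^k=c_jz_{j-1}^mc_j^{k-1}\approx
c_j^kz_{j-1}^m=c_{j-1}^k\,y_j\,z_{j-1}^{m+1}\approx c_{j-1}^kz_{j-1}^{m+1}.$$
Apply this for $j=r,r-1,\dots,k$, beginning with $m=0$.
\end{proof}

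In type $A_r$, with $g$ empty, both $(y_1\cdots y_{k-1})^k$ and
$(y_{k-1}\cdots y_1)^k$ are the element $\omega^2$ of type $A_{k-1}$. So
the lemma gives $c_r^k\approx(y_{k-1}\cdots y_1)^{r+1}$. This is the
classical duality, the first relation in \eqref{rb}.

\subl{typeB} For the second relation in \eqref{rb}, number the nodes of
$A_{2n-1}$ in order. For $1\le j\le n$ put
$$R_j=(2n-1)(2n-2)\cdots(j+1),\qquad \gamma_j=(1\,2\cdots j)\,R_j\,j.$$
Then $\gamma_n$ is the word \eqref{gamma} for $B_n$ with $c=1\,2\cdots n$.
For $j\ge2$ we have
$$\gamma_j\sim j\,(1\,2\cdots j)R_j=(1\,2\cdots j)(j-1)R_j\sim
R_j(1\,2\cdots j)(j-1)=\gamma_{j-1}.$$
Hence $\gamma_n\sim1\,1\,R_1$, and
$Q_2(B_n)\approx Q(1\,1\,R_1\,1\,1\,R_1)$ by Corollary \ref{periodic}. In
the last quiver, row $1$ is a path with three vertices. The other rows have
one vertex each, and they form a path attached to the middle vertex of row
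$1$. So this quiver, like $Q_2(D_{2n+1})$, is an orientation of $D_{2n+1}$,
and all orientations of a tree are mutation equivalent.

\section{The Exceptional Cases}

\subl{notation} The relations \eqref{rc} are known. For $k=3,4,5$, the
quiver $Q_k(A_2)$ is that of the Grassmannian ${\rm Gr}(3,k+3)$, which has
cluster type $D_4,E_6,E_8$ respectively \cite{Sc}. It remains to prove
\eqref{rd}.

For $m=0,1,2,3$, let $X_m$ be $D_5,E_6,E_7,E_8$ respectively. Denote the
trivalent node by $o$, and the three arms, read outwards, by
$$a;\qquad b_1,b_2;\qquad x_1,\dots,x_{m+1}.$$
In \ref{three} and \ref{f4} we write $b=b_1$ and $x=x_1$, and $\omega$
refers to the subdiagram $\{o,a,b,x\}$ of type $D_4$. It is central in the
braid group of that subdiagram. It equals the cube of every Coxeter word,
and the square of every word \eqref{gamma} for $C_3$, since these words
have twelve letters and act as $-1$.

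\subl{three}
\begin{prop} We have $Q_3(X_m)\approx Q(\omega v_m)$, where $v_0=ob$ and
$v_m=boax(oa)^{m-1}$ for $m\ge1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{tail} to the path $o,x_1,\dots,x_{m+1}$, with $g=b_2ba$
and $k=3$. This replaces $Q_3(X_m)$ by the quiver of $(b_2baox)^3(xo)^m$.
Put $e=boxa$. Commuting the first $a$ to the front and rotating it to the
end, we obtain the positive braid
$$(b_2e)^3a^{-1}(xo)^ma.$$
Conjugation by $b_2e$ sends $b_2$ to $b$ and $b$ to $o$. Hence
$(b_2e)^3=o\,b\,b_2\,e^3$. Now $e^3=\omega$, and $e^3a^{-1}$ is a positive
word which does not contain $b_2$. Deleting the only letter $b_2$ leaves
the positive braid
$$\omega u,\qquad u=ob\,a^{-1}(xo)^ma.$$
If $m=0$, then $u=v_0$. If $m\ge1$, the relations $a^{-1}oa=oao^{-1}$ and
$o^{-1}xo=xox^{-1}$ give
$$o^{-1}uo=b\,(xoao^{-1})^mo=b\,xoa\,(xox^{-1}a)^{m-1}=x\,v_m\,x^{-1}.$$
The result follows from Lemma \ref{conj}.
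\end{proof}

The word $v_1$ is a Coxeter word of $D_4$, so $\omega v_1=v_1^4$. Next,
$v_2\sim(abo)(axo)$, which is a word $\gamma$ for $C_3$, and so
$\omega v_2\sim\gamma^3$. Finally,
$$v_3\sim aoa\,xoaob=oa\,oxo\,aob=oa\,xox\,aob\sim axoxa\,obo
=axoxa\,bob\sim(abxo)^2,$$
and so $\omega v_3\sim(abxo)^5$. Corollary \ref{periodic} now gives
$$Q_3(E_6)\approx Q_4(D_4),\qquad Q_3(E_7)\approx Q_3(C_3),\qquad
Q_3(E_8)\approx Q_5(D_4).$$

\subl{f4} For $F_4$ take $c=aob_1b_2$, so that
$\gamma^2=(aob_1b_2\,aox_1x_2)^2$. Move the first $b_2$ to the right until
it meets the second $b_1$, use $b_2b_1b_2=b_1b_2b_1$, and delete the one
remaining $b_2$. Do the same with $x_2$. Since $\omega=(aob\,aox)^2$, the
result is
$$aob\,aox\,aob^2\,aox^2=\omega\,(aox)^{-1}b\,(aox)\,x
=\omega\,x^{-1}o^{-1}bo\,x^2.$$
Now $x^{-1}o^{-1}box^2\sim o^{-1}box=b(ox)b^{-1}$. By Lemma \ref{conj} we
get $Q_2(F_4)\approx Q(\omega\,ox)$. The symmetry of $D_4$ which exchanges
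$b$ and $x$ takes $\omega\,ox$ to $\omega v_0$. Hence
$Q_2(F_4)\approx Q_3(D_5)$ by Proposition \ref{three}.

\subl{e8} We come to the last relation. Lemma \ref{tail}, applied to the
path $o,x_1,\dots,x_4$ of $E_8$, gives
$$Q_4(E_8)\approx Q\big(c^4(x_2x_1o)^2\big),\qquad c=b_2b_1aox_1x_2.$$
Here $c$ is a Coxeter word of $E_6$. By Corollary \ref{periodic}, the next
proposition shows that $Q_4(E_8)\approx Q_5(E_6)$ and completes the proof
of Theorem \ref{main}.

\begin{prop} In the braid group of type $E_6$ we have
$c^4(x_2x_1o)^2\sim c^5$.
\end{prop}

\begin{proof}
Let $\phi(y)=cyc^{-1}$. For $j\in\Z$ set
$$y_j=\phi^{j-1}(o),\qquad u_j=\phi^{j-1}(b_1),\qquad Z_j=u_jy_j.$$
The braid relations give
$$\phi(o)=x_1,\quad\phi(x_1)=x_2,\quad\phi(b_2)=b_1,\quad
\phi(b_1)=o^{-1}ao,\quad\phi(a)=(b_1o)^{-1}b_2(b_1o).$$
With $f=b_1ox_1$, we therefore have
$$(y_1,y_2,y_3)=(o,\ x_1,\ x_2),\qquad
(u_1,u_2,u_3)=(b_1,\ o^{-1}ao,\ f^{-1}b_2f).$$
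We claim that
\begin{equation}\label{claims}
u_j=y_{j-4},\qquad Z_1Z_2Z_3=c,\qquad Z_1Z_3=Z_3Z_1,\qquad Z_jc^4=c^4Z_j.
\end{equation}
For the first identity, note that $\phi(f)=o^{-1}aox_1x_2$, so that
$c=b_2b_1o\,\phi(f)$. Since $(b_2b_1o)^{-1}o\,(b_2b_1o)=b_1$, we get
$y_0=c^{-1}oc=\phi(f)^{-1}b_1\phi(f)=u_4$. For the second, $Z_1Z_2=af$, and
so $Z_1Z_2Z_3=ab_2fx_2=c$. For the third, $fb_1f^{-1}=o$ and $fof^{-1}=x_1$
commute with $b_2$. Hence $u_3$ commutes with $b_1$ and $o$, as does $y_3$.
For the fourth, applying $\phi$ to the second identity gives
$Z_2Z_3Z_4=c$. Thus $Z_1c=cZ_4$, which says that $Z_1=\phi^4(Z_1)$.

Observe that $u_1$ commutes with $y_2,y_3$, and that $u_2$ commutes with
$y_3$. Using \eqref{claims} we find
$$c^4(y_3y_2y_1)^2\sim y_3y_2y_1\,c^4\,y_3y_2y_1
=c^4\,u_3u_2u_1\,y_3y_2y_1=c^4Z_3Z_2Z_1,$$
and
\[c^4Z_3Z_2Z_1\sim c^4Z_1Z_3Z_2=c^4Z_3Z_1Z_2\sim c^4Z_1Z_2Z_3=c^5.\qedhere\]
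\end{proof}

\end{document}
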